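\documentclass[a4paper,10pt]{amsart}

\usepackage{amsmath,amsfonts,amssymb}
\usepackage{fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\st}{\;:\;}
\newcommand{\de}{\mathrm{d}}
\newcommand{\im}{\mathrm{i}}
\newcommand{\del}{\partial}
\newcommand{\delbar}{\overline{\del}}
\newcommand{\Lie}{\mathcal{L}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\Kt}{\mathcal{K}b^t_J}
\newcommand{\Kc}{\mathcal{K}b^c_J}
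\newcommand{\Hinv}{H^{(n-1,n-1)}_J(M)_\R}
\newcommand{\Hanti}{H^{(n,n-2),(n-2,n)}_J(M)_\R}
\newcommand{\Cf}{$\mathcal{C}^\infty$-full}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}

\title{On the balanced and strongly Gauduchon cones of complex manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the comparison between the semi-K\"ahler cone and its tamed counterpart stated by D. Angella and A. Tomassini in \cite{angella-tomassini}. We show that it fails even for integrable structures, and we give a corrected form that holds on every compact almost-complex manifold. We then prove the original equalities, with no assumption on the cones, for all nilmanifolds and a large class of solvmanifolds with invariant complex structure. This gives D. Popovici's conjecture on the balanced cone of $\del\delbar$-manifolds for every solvmanifold with invariant complex structure.
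\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}
A basic question on a class of special Hermitian metrics is which cohomology classes they represent. Let $(M,J)$ be a compact connected almost-complex manifold of dimension $2n\geq4$. Inside $H^{2n-2}_{dR}(M;\R)$ one has the cones
\begin{eqnarray*}
\Kt &:=& \left\{[\Phi] \st \de\Phi=0,\ \Phi^{n-1,n-1}>0\right\}\;,\\[3pt]
\Kc &:=& \left\{[\Phi] \st \de\Phi=0,\ \Phi=\Phi^{n-1,n-1}>0\right\}\;.
\end{eqnarray*}
The second consists of the classes $[\omega^{n-1}]$ of the semi-K\"ahler forms $\omega$. For integrable $J$, the two cones correspond to strongly Gauduchon and to balanced metrics respectively. Let $\Hinv$ and $\Hanti$ be the spaces of real classes with a representative of the indicated type. If they span $H^{2n-2}_{dR}(M;\R)$, then $J$ is called \emph{\Cf\ at the $(2n-2)$-th stage}.

Extending the work of T.-J. Li and W. Zhang on symplectic cones \cite{li-zhang}, D. Angella and A. Tomassini stated in \cite[Theorem 2.9]{angella-tomassini} that, if $\Kc\neq\varnothing$ and $0\notin\Kt$, then
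\begin{equation}\label{eq:cap}
\Kt\cap\Hinv\;=\;\Kc\;,
\end{equation}
and that, if $J$ is also \Cf\ at the $(2n-2)$-th stage, then
\begin{equation}\label{eq:sum}
\Kc+\Hanti\;=\;\Kt\;.
\end{equation}
The proof has a gap (see Remark \ref{rem:gap}), and for $n=2$ the revised version of \cite{openai} gives a non-integrable structure on the four-torus for which \eqref{eq:sum} fails.

In the integrable case, \eqref{eq:cap} is known for several classes of manifolds. By the work of M. Toma \cite{toma} and of J. Fu and J. Xiao \cite{fu-xiao}, on a K\"ahler manifold it follows from the duality between the pseudo-effective and the movable cone. This duality was proved by D. Witt Nystr\"om \cite{witt-nystrom} for projective manifolds and, recently, by V. Tosatti \cite{tosatti} in general. On a manifold satisfying the $\del\delbar$-Lemma, \eqref{eq:cap} amounts to a conjecture of D. Popovici \cite[\S6]{popovici}: the Aeppli class of the $(n-1)$-th power of any Gauduchon metric should contain the $(n-1)$-th power of a balanced metric. I. Chiose, R. R\u{a}sdeaconu and I. \c{S}uvaina \cite{chiose-rasdeaconu-suvaina} proved this for Moishezon manifolds. They also found twistor spaces on which the balanced cone does not map onto the Gauduchon cone. That comparison involves all Aeppli classes, whereas \eqref{eq:cap} only concerns classes with a $\de$-closed representative of pure type. To our knowledge, no complex manifold violating \eqref{eq:cap} or \eqref{eq:sum} under the above assumptions was known.

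In \S\ref{sec:currents}, we describe $\Kc$ on an arbitrary compact almost-complex manifold, with no assumption on either cone (Theorem \ref{thm:duality}). One has to test against all the closed $2$-currents with positive $(1,1)$-component, and not only against those of pure type.

In \S\ref{sec:example}, we show that these further currents are needed even when $J$ is integrable.\\

{\noindent\bfseries Theorem \ref{thm:example}.}{\itshape\
\begin{enumerate}
\item[(i)] For every $n\geq21$ there is a compact complex manifold of complex dimension $n$ which is \Cf\ at the $(2n-2)$-th stage, has $\Kc\neq\varnothing$ and $0\notin\Kt$, and satisfies neither \eqref{eq:cap} nor \eqref{eq:sum}.
\item[(ii)] There are two compact complex manifolds of complex dimension $20$ that carry no non-zero closed positive $(1,1)$-current, so that $\Kt=H^{38}_{dR}(M;\R)$. On the first, $\Kc$ is an open half-space of $H^{(19,19)}_J(M)_\R$. The second has no balanced metric.
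\end{enumerate}
}

\smallskip
\noindent The first manifold in (ii) also answers a question of S. Rao and Q. Zhao \cite{rao-zhao}, see Remark \ref{rem:rao-zhao}.

These examples are solvmanifolds. In \S\ref{sec:solv}, we find an algebraic condition that rules out their behaviour. Under it, both assumptions on the cones can be dropped.\\

{\noindent\bfseries Theorem \ref{thm:solv}.}{\itshape\
Let $M=\Gamma\backslash G$ be a solvmanifold with an invariant complex structure $J$, and suppose that $J[\fg,\fg]$ lies in the nilradical of $\fg$. Then \eqref{eq:cap} holds. If $J$ is \Cf\ at the $(2n-2)$-th stage, then \eqref{eq:sum} holds too.
}\\

\noindent The cohomology of $M$ is not required to be computed by invariant forms. The condition is empty for nilmanifolds, and it follows from the $\del\delbar$-Lemma. Hence Popovici's conjecture holds for every solvmanifold with invariant complex structure (Corollary \ref{cor:popovici}).

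We do not settle Popovici's conjecture for arbitrary $\del\delbar$-manifolds. Nor do we find the least dimension of an integrable counterexample; for \eqref{eq:cap} alone, Remark \ref{rem:small} lowers $21$ to $15$.

\section{Semi-taming currents and the semi-K\"ahler cone}\label{sec:currents}
In this section $J$ need not be integrable. Currents are regarded as forms with distribution coefficients, and a dot denotes the Poincar\'e pairing. We write $H^-_J(M)\subseteq H^2_{dR}(M;\R)$ for the space of classes of closed $J$-anti-invariant forms.

\begin{defi}
A real $2$-current $\Omega$ is \emph{semi-taming} if $\de\Omega=0$ and $\Omega^{1,1}$ is a non-zero positive current.
\end{defi}

We begin with a closed range property. For $n=2$, compare the elliptic lift used in \cite{openai}.

\begin{lemma}\label{lemma:range}
Let $R$ be a real $(1,1)$-current that vanishes on all closed $(n-1,n-1)$-forms. Then $R=(\de\gamma)^{1,1}$ for a real $1$-current $\gamma$, which can be chosen smooth if $R$ is smooth.
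\end{lemma}

\begin{proof}
Fix a Hermitian metric. Via the Hodge star, the hypothesis says that $R$ is orthogonal to the co-closed $(1,1)$-forms.

The operator $P\gamma:=\left((\de\gamma)^{1,1},\de^*\gamma\right)$ on real $1$-forms has injective symbol. Indeed, suppose that $\xi\wedge\gamma\neq0$ and $J\xi\wedge J\gamma=-\xi\wedge\gamma$. Then the plane spanned by $\xi$ and $\gamma$ is $J$-invariant, which forces $J\xi\wedge J\gamma=\xi\wedge\gamma$, a contradiction. So an element of the kernel of the symbol at $\xi\neq0$ is both parallel and orthogonal to $\xi$.

Thus $P^*P$ is elliptic, and its Green operator $\mathcal{G}$ satisfies $P^*P\mathcal{G}P^*=P^*$. Given a smooth real $(1,1)$-form $\phi$, set $\phi':=\phi-(\de\mathcal{G}\de^*\phi)^{1,1}$. Then $\de^*\phi'=\de\de^*\mathcal{G}\de^*\phi$ is both exact and co-exact, hence zero. Therefore $\langle R,\phi'\rangle=0$, that is, $\langle R,\phi\rangle=\langle\de\mathcal{G}\de^*R,\phi\rangle$. Take $\gamma:=\mathcal{G}\de^*R$.
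\end{proof}

The next statement uses the separation method of D. Sullivan \cite{sullivan}, to whom (ii) is essentially due. For integrable $J$, item (iv) is the criterion of M. L. Michelsohn \cite{michelsohn}, and a Bott--Chern version of (iii) is in \cite{fu-xiao}.

\begin{thm}\label{thm:duality}
Let $(M,J)$ be any compact connected almost-complex manifold of dimension $2n\geq4$.
\begin{enumerate}
\item[(i)] $\Hinv$ is the annihilator of $H^-_J(M)$.
\item[(ii)] A class $\fa\in H^{2n-2}_{dR}(M;\R)$ lies in $\Kt$ if and only if $[T]\cdot\fa>0$ for every non-zero closed positive $(1,1)$-current $T$.
\item[(iii)] A class $\fa\in\Hinv$ lies in $\Kc$ if and only if $[\Omega]\cdot\fa>0$ for every semi-taming current $\Omega$.
\item[(iv)] $\Kc=\varnothing$ if and only if there is a non-zero positive current of the form $(\de\gamma)^{1,1}$.
\end{enumerate}
\end{thm}

\begin{proof}
The two spaces in (i) annihilate each other for reasons of type. If the class of a closed $2$-form $\eta$ annihilates $\Hinv$, then $\eta^{1,1}=(\de\gamma)^{1,1}$ with $\gamma$ smooth by Lemma \ref{lemma:range}, so $[\eta]=[\eta-\de\gamma]\in H^-_J(M)$. This proves (i).

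A non-zero positive $(1,1)$-current is strictly positive on each strictly positive $(n-1,n-1)$-form. This gives ``only if'' in (ii) and (iii), and ``if'' in (iv). For the converses, let $\Psi+V$ be an affine space of smooth real $(n-1,n-1)$-forms that misses the open convex cone of the strictly positive ones. The Hahn--Banach theorem yields a positive $(1,1)$-current $T\neq0$ with
$$ T|_V=0\;,\qquad \int_M T\wedge\Psi\leq0\;. $$

For (ii), let $[\Phi]\notin\Kt$. Take $\Psi=\Phi^{n-1,n-1}$, and let $V$ consist of the $(n-1,n-1)$-components of exact forms. Then $T$ is closed and $[T]\cdot[\Phi]\leq0$.

For (iv), take $\Psi=0$, let $V$ consist of the closed $(n-1,n-1)$-forms, and apply Lemma \ref{lemma:range}.

For (iii), let $\Psi$ be a closed $(n-1,n-1)$-form with $[\Psi]\notin\Kc$, and let $V$ consist of the exact $(n-1,n-1)$-forms. Then $T$ induces a functional on $\Hinv$, which by Poincar\'e duality is given by a closed $2$-form $\eta$. By Lemma \ref{lemma:range}, $T-\eta^{1,1}=(\de\gamma)^{1,1}$. So $\Omega:=\eta+\de\gamma$ is semi-taming and $[\Omega]\cdot[\Psi]\leq0$.
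\end{proof}

\begin{rem}\label{rem:gap}
In \cite[Theorem 2.7]{angella-tomassini}, item (iii) is stated with closed positive $(1,1)$-currents in place of semi-taming ones. The proof there uses $\fa$ to define a hyperplane in the closure of the space of $(1,1)$-components of closed currents, and asserts that it contains no non-zero positive current. However, a positive current in that space need not be closed, so the hypothesis on $\fa$ does not apply to it.
\end{rem}

\begin{rem}\label{rem:sum}
The cone $\Kt$ is stable under translation by $\Hanti$, since this does not affect $(n-1,n-1)$-components. So the inclusion $\subseteq$ in \eqref{eq:sum} always holds. Suppose that \eqref{eq:cap} holds and that $J$ is \Cf\ at the $(2n-2)$-th stage. Write $\fa\in\Kt$ as $\fa'+\fa''$ with $\fa'\in\Hinv$ and $\fa''\in\Hanti$. Then $\fa'\in\Kt\cap\Hinv=\Kc$, so \eqref{eq:sum} holds.
\end{rem}

\section{Complex manifolds on which the cones differ}\label{sec:example}
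By a \emph{solvmanifold} we mean a compact quotient $M=\Gamma\backslash G$ of a simply-connected solvable Lie group by a discrete subgroup. Left-invariant forms are identified with elements of $\wedge^\bullet\fg^*$ and called \emph{invariant}.

For a current $T$ on $M$, let $\hat T$ be the invariant form obtained by averaging the coefficients of $T$ in an invariant coframe, as in \cite{belgun}. Since $G$ is unimodular, this operation commutes with $\de$. If $J$ is invariant, it also preserves types and positivity. If $T$ is a positive $(1,1)$-current and $\hat T(X,JX)=0$ for some $X\in\fg$, then the positive measure $T(X,JX)$ has mass zero, so $\iota_XT=0$ by the Cauchy--Schwarz inequality. In particular, $\hat T\neq0$ if $T\neq0$.

\subsection{The construction}
Fix $\varepsilon\in\{0,1\}$. Let $\fm$ be the real nilpotent Lie algebra of dimension $13$ whose dual has as a basis a real form $x$ and the real and imaginary parts of complex forms $a,b,q,p,v,u$, with
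\begin{equation}\label{eq:m}
\left\{
\begin{array}{rcl}
\de a &=& \de b\;=\;0\\[3pt]
\de x &=& a\wedge\bar b+\bar a\wedge b\\[3pt]
\de q &=& a\wedge b\\[3pt]
\de p &=& a\wedge x+\bar a\wedge q\\[3pt]
\de v &=& \bar a\wedge x+a\wedge\bar q\\[3pt]
\de u &=& a\wedge(v-\bar p)+\varepsilon\re(a\wedge\bar p)
\end{array}
\right.\;.
\end{equation}
To check that $\de^2=0$, note that $\de^2p=-a\wedge\bar a\wedge b-\bar a\wedge a\wedge b=0$, that $\de v=\de\bar p$, and that
\begin{equation}\label{eq:imaginary}
\de(a\wedge v)\;=\;\de(a\wedge\bar p)\;=\;-a\wedge\bar a\wedge x
\end{equation}
is purely imaginary. The equations \eqref{eq:m} are homogeneous for the weights
$$
\begin{array}{c|ccccccc}
 & a & b & x & q & p & v & u\\ \hline
\text{weight} & 1 & -3 & -2 & -2 & -1 & -1 & 0
\end{array}\;.
$$
Call the real basis $e^1,\dots,e^{13}$ and its weights $w_1,\dots,w_{13}$. Then \eqref{eq:m} reads $\de e^j=\sum c^j_{lm}\,e^l\wedge e^m$ with $c^j_{lm}\in\Q$.

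\begin{ex}\label{ex:main}
Let $\alpha>1$, $\beta$, $\bar\beta$ be the roots of $s^3-s-1$, and choose $\lambda\in\C$ with $\exp(\lambda\log\alpha)=\beta$. Since $\alpha|\beta|^2=1$ and $\beta\notin\R$, we have $\re\lambda=-\frac12$ and $\lambda\notin\R$. For $k\geq0$, let $\fg$ be the solvable Lie algebra of dimension $2n=40+2k$ defined by real forms $t,e^1,\dots,e^{13}$ and complex forms $f^1,\dots,f^{13},z^1,\dots,z^k$, with
$$
\left\{
\begin{array}{rcl}
\de t &=& \de z^h\;=\;0\\[3pt]
\de e^j &=& w_j\,t\wedge e^j+\sum c^j_{lm}\,e^l\wedge e^m\\[3pt]
\de f^j &=& \lambda w_j\,t\wedge f^j+\sum c^j_{lm}\,f^l\wedge f^m
\end{array}
\right.\;.
$$
Thus $\fg=\left(\R E\ltimes(\fm\oplus\fm_\C)\right)\oplus\C^k$, where $E$ is dual to $t$. From now on $\de$ is the differential of $\fg$.

\emph{The lattice.} We use the number-theoretic device behind Inoue surfaces \cite{inoue} and Anosov nilmanifolds \cite{lauret}. The embeddings of $\Q(\alpha)$ given by $\alpha$ and $\beta$ make $\bigoplus_j\Q(\alpha)\,e_j$ a rational form of $\fm\oplus\fm_\C$. Let $\Lambda:=\bigoplus_j\Z[\alpha]\,e_j$. By Mal'cev's theorem \cite[Theorem 2.12]{raghunathan}, $\exp\Lambda$ generates a cocompact lattice $\Gamma_0$ of the simply-connected group of $\fm\oplus\fm_\C$. The automorphism $\phi:=\exp(-\log\alpha\,\ad_E)$ multiplies the $j$-th summand of $\Lambda$ by the unit $\alpha^{w_j}$, so it preserves $\Gamma_0$. Therefore $\Gamma:=(\Z\log\alpha\ltimes\Gamma_0)\times\Z[\im]^k$ is a cocompact lattice of $G$. We set $M_{\varepsilon,k}:=\Gamma\backslash G$.

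\emph{The complex structure.} Let $J$ have as $(1,0)$-forms
$$ a,\quad b,\quad q,\quad p,\quad u,\quad \tilde v:=v-\im\bar a,\quad \zeta:=x+2\im t,\quad f^j,\quad z^h\;. $$
One computes
$$ \de\tilde v=-t\wedge\tilde v+\bar a\wedge\zeta+a\wedge\bar q\;,\qquad \de\zeta=-2t\wedge\zeta+a\wedge\bar b+\bar a\wedge b\;. $$
Every term here, and every term in the differentials of the other listed forms, has a factor of type $(1,0)$. So $J$ is integrable, and $M_{\varepsilon,k}$ is the product of $M_{\varepsilon,0}$ and a complex torus of dimension $k$.

\emph{A semi-taming form.} Put
$$ \Theta:=\im\,a\wedge\bar a\;,\qquad \Omega_0:=\re(a\wedge v)\;,\qquad \kappa:=\re(a\wedge\bar p)\;. $$
The forms $\Omega_0$ and $\kappa$ have weight zero, so they are closed by \eqref{eq:imaginary}. The form $\kappa$ is of type $(1,1)$, while $a\wedge v=a\wedge\tilde v+\Theta$. Hence
\begin{equation}\label{eq:key}
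\Omega_0^{1,1}=\Theta\geq0\;,\qquad \de\Theta=2\,t\wedge\Theta\neq0\;,\qquad \de(\re u)=\Omega_0-(1-\varepsilon)\,\kappa\;.
\end{equation}
\end{ex}

The form $\Theta$ is modelled on the non-closed pluriclosed form of rank one on an Inoue surface. There, the analogue of the exact form $\de x$ is semi-definite. The role of $b$ is to make $\de x$ indefinite.

\subsection{Cohomology and positive forms}

\begin{lemma}\label{lemma:cohomology}
The inclusion of invariant forms induces $H^\bullet(\fg)\simeq H^\bullet_{dR}(M_{\varepsilon,k};\R)$. In particular, $[\Omega]=[\hat\Omega]$ for every closed current $\Omega$.
\end{lemma}

\begin{proof}
Averaging shows that the map is injective, so we only have to compare dimensions. The manifold is the mapping torus of $\phi$ on a nilmanifold with Lie algebra $\fn=\ker t$, whose cohomology is $H^\bullet(\fn)$ by Nomizu's theorem \cite{nomizu}. By the Wang sequences of the mapping torus and of $\fg=\R E\ltimes\fn$, it suffices to show that $\phi^*-1$ and $\ad_E^*$ have the same kernel on $H^\bullet(\fn)$.

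The operator $\ad_E^*$ is diagonalizable over $\C$. Up to sign, its eigenvalues have the form $l_1+l_2\lambda+l_3\bar\lambda$ with $l_1,l_2,l_3\in\Z$, and the corresponding eigenvalue of $\phi^*$ is $\alpha^{l_1}\beta^{l_2}\bar\beta^{l_3}$. Suppose that the latter equals $1$. Taking absolute values gives $2l_1=l_2+l_3$. The Galois group of $s^3-s-1$ is the full symmetric group, so we may exchange $\alpha$ and $\beta$ and obtain $2l_2=l_1+l_3$. Thus $l_1=l_2=l_3$ and $l_1+l_2\lambda+l_3\bar\lambda=0$.
\end{proof}

Let $E,X,A,\bar A,B,\bar B,\dots,F_j,\bar F_j,Z_h,\bar Z_h$ be the basis of $\fg\otimes\C$ dual to the one formed by $t$, $x$, the forms $a,b,q,p,v,u,f^j,z^h$, and their conjugates. Then $\fg^{1,0}$ is spanned by
$$ A':=A-\im\bar V,\quad B,\quad Q,\quad P,\quad V,\quad U,\quad E+2\im X,\quad F_j,\quad Z_h\;. $$
A real combination of the forms $z^h\wedge\bar z^l$ with constant coefficients will be called a \emph{torus form}.

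\begin{lemma}\label{lemma:positive}
Let $\Omega$ be a closed invariant real $2$-form on $M_{\varepsilon,k}$ with $S:=\Omega^{1,1}\geq0$. Then $S=s\,\Theta+S_0$, where $s\geq0$ and $S_0\geq0$ is a torus form.
\end{lemma}

\begin{proof}
If $[E,Y]=-\mu Y$ and $[E,Y']=-\mu'Y'$, then $\de\Omega(E,Y,Y')=0$ reads
\begin{equation}\label{eq:weights}
(\mu+\mu')\,\Omega(Y,Y')\;=\;\Omega([Y,Y'],E)\;.
\end{equation}
As $S\geq0$, a vector $Y\in\fg^{1,0}$ lies in $\ker S$ as soon as $\Omega(Y,\bar Y)=0$.

Let $Y$ be one of $B,Q,P,V$, or $F_j$ with $w_j\neq0$. Then $[Y,\bar Y]=0$ and $\mu+\bar\mu\neq0$, so $Y\in\ker S$ by \eqref{eq:weights}.

Let $Y$ be $U$, or $F_j$ with $w_j=0$. Then $Y$ is central. Since $[A,V]=-U$, the weight zero part of $\fm$ lies in $[\fm,\fm]$, so $\bar Y$ is a sum of brackets. A closed $2$-form pairs central vectors trivially with brackets, so again $Y\in\ker S$.

Next, $[A,\bar B]=-X$ and $[\bar V,\bar B]=0$. So \eqref{eq:weights} gives $\Omega(\bar V,\bar B)=0$ and
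$$ \Omega(X,E)\;=\;2\,\Omega(A,\bar B)\;=\;2\,S(A',\bar B)+2\im\,\Omega(\bar V,\bar B)\;=\;0\;. $$
Hence $E+2\im X\in\ker S$, and $S$ involves only $a$, the $z^h$ and their conjugates. Finally, $S(A',\bar Z_h)=\Omega(A,\bar Z_h)-\im\,\Omega(\bar V,\bar Z_h)=0$ by \eqref{eq:weights}.
\end{proof}

\begin{lemma}\label{lemma:full}
$M_{\varepsilon,k}$ is \Cf\ at the $(2n-2)$-th stage.
\end{lemma}

\begin{proof}
Let $\eta$ be a closed invariant real $2$-form whose class annihilates both $\Hinv$ and $\Hanti$. By Lemma \ref{lemma:cohomology}, it suffices to prove that $\eta$ is exact.

Split $\wedge^2\fg^*=\wedge^+\oplus\wedge^-$ into $J$-invariant and $J$-anti-invariant forms. Under the perfect pairing of $\wedge^2\fg^*$ with $\wedge^{2n-2}\fg^*$, the annihilator of $\de\fg^*+\wedge^-$ consists of the closed forms of type $(n-1,n-1)$. That of $\de\fg^*+\wedge^+$ consists of the closed forms of type $(n,n-2)+(n-2,n)$. So $\eta$ lies in both $\de\fg^*+\wedge^-$ and $\de\fg^*+\wedge^+$. After adding an exact form, we may assume that $\eta=\sigma+\bar\sigma$ with $\sigma=(\de\gamma)^{2,0}$ and $\gamma\in\fg^*$. Comparing types gives $\de\sigma=0$.

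The vector $E-2\im X$ has type $(0,1)$, so the Lie derivative along it kills $\sigma$. On $(1,0)$-forms, this derivative has the following eigenvectors and eigenvalues:
$$
\begin{array}{ccccccccc}
a & b & q & p-\im a & \tilde v & \zeta & u & f^j & z^h\\ \hline
1 & -3 & -2 & -1 & -1 & -2 & 0 & \lambda w_j & 0
\end{array}\;.
$$
Let $\mathcal{A}$ be the algebra generated by the $f^j$ and $z^h$, with weights $w_j$ and $0$, and let $\mathcal{A}_0$ be its part of weight zero. Then $\de\mathcal{A}_0\subseteq\mathcal{A}_0$. Since $\lambda\notin\R$, we get
$$ \sigma=c_1\,a\wedge p+c_2\,a\wedge\tilde v+u\wedge\psi+\sigma'\;,\qquad \psi,\sigma'\in\mathcal{A}_0\;, $$
and so
$$ 0=\de\sigma=-a\wedge\bar a\wedge(c_1q+c_2\zeta)+\de u\wedge\psi-u\wedge\de\psi+\de\sigma'\;. $$
The four terms have different degrees in the generators of $\mathcal{A}$. Hence $c_1=c_2=0$ and $\psi=0$, that is, $\sigma\in\mathcal{A}_0$.

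Now restrict $\sigma=(\de\gamma)^{2,0}$ to the subalgebra of $\fg^{1,0}$ spanned by the $F_j$ and $Z_h$. Its algebra of forms is $\mathcal{A}$, and its differential preserves weights and agrees with $\de$ on $\mathcal{A}_0$. Therefore $\sigma=\de\gamma_0$, where $\gamma_0\in\mathcal{A}_0$ is the weight zero part of the restriction of $\gamma$.
\end{proof}

\subsection{The two cones}
Both cones can now be computed.

\begin{prop}\label{prop:cones}
On $M=M_{\varepsilon,k}$ one has
$$ \Kt=\left\{\fa\st[S_0]\cdot\fa>0\text{ for every non-zero torus form }S_0\geq0\right\}\;, $$
and for $k=0$ there is no non-zero closed positive $(1,1)$-current. If $\varepsilon=1$, then $\Kc=\varnothing$. If $\varepsilon=0$, then
\begin{equation}\label{eq:halfspace}
\varnothing\;\neq\;\Kc\;=\;\Kt\cap\Hinv\cap\left\{\fa\st[\kappa]\cdot\fa>0\right\}\;.
\end{equation}
\end{prop}

\begin{proof}
Let $T\neq0$ be a closed positive $(1,1)$-current. By Lemma \ref{lemma:positive}, $\hat T=s\,\Theta+S_0$, and $s=0$ because $\de\Theta\neq0$. So $\hat T$ is a non-zero torus form. The first two assertions follow from Lemma \ref{lemma:cohomology} and Theorem \ref{thm:duality}(ii).

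If $\varepsilon=1$, then $\Theta=(\de\re u)^{1,1}$ by \eqref{eq:key}, so $\Kc=\varnothing$.

Let $\varepsilon=0$, and suppose that $S=(\de\gamma)^{1,1}\geq0$ with $\gamma\in\fg^*$. By Lemma \ref{lemma:positive}, $S=s\,\Theta+S_0$, and $S_0=0$ because the $Z_h$ are central. From \eqref{eq:m},
$$ [A',\bar P]=U\;,\qquad [A',\bar A']=-\im\,(U+\bar U)\;. $$
Thus $\gamma(U)=-S(A',\bar P)=0$, and then $\im s=S(A',\bar A')=\im\,\gamma(U+\bar U)=0$. So $S=0$. By averaging and Theorem \ref{thm:duality}(iv), $\Kc\neq\varnothing$.

Finally, let $\Omega$ be semi-taming. Then $\hat\Omega^{1,1}=s\,\Theta+S_0\neq0$. Since $[\Omega_0]=[\kappa]$ by \eqref{eq:key}, for $\fa\in\Hinv$ we have
$$ [\Omega]\cdot\fa\;=\;s\,[\kappa]\cdot\fa+[S_0]\cdot\fa\;. $$
As $\Omega_0$ is itself semi-taming, \eqref{eq:halfspace} follows from Theorem \ref{thm:duality}(iii).
\end{proof}

\begin{thm}\label{thm:example}
\begin{enumerate}
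\item[(i)] For every $n\geq21$ there is a compact complex manifold of complex dimension $n$ which is \Cf\ at the $(2n-2)$-th stage, has $\Kc\neq\varnothing$ and $0\notin\Kt$, and satisfies neither \eqref{eq:cap} nor \eqref{eq:sum}.
\item[(ii)] There are two compact complex manifolds of complex dimension $20$ that carry no non-zero closed positive $(1,1)$-current, so that $\Kt=H^{38}_{dR}(M;\R)$. On the first, $\Kc$ is an open half-space of $H^{(19,19)}_J(M)_\R$. The second has no balanced metric.
\end{enumerate}
\end{thm}

\begin{proof}
For (ii), apply Proposition \ref{prop:cones} to $M_{0,0}$ and $M_{1,0}$.

For (i), take $M=M_{0,k}$ with $k=n-20\geq1$. The three hypotheses hold by Lemma \ref{lemma:full} and Proposition \ref{prop:cones}. Let $\omega$ be a balanced form on $M_{0,0}$, let $\omega'$ be a flat K\"ahler form on the torus, and set
$$ \Phi\;:=\;\omega^{20}\wedge(\omega')^{k-1}-\omega^{19}\wedge(\omega')^{k}\;. $$
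This is a closed $(n-1,n-1)$-form, and $\int_MS_0\wedge\Phi>0$ for every non-zero torus form $S_0\geq0$. So $[\Phi]\in\Kt\cap\Hinv$. On the other hand,
$$ [\kappa]\cdot[\Phi]\;=\;\int_M\Theta\wedge\Phi\;=\;-\int_M\Theta\wedge\omega^{19}\wedge(\omega')^k\;<\;0\;. $$
The class $[\kappa]$ is positive on $\Kc$, and it vanishes on $\Hanti$ because $\kappa$ has type $(1,1)$. Hence $[\Phi]\notin\Kc+\Hanti$, and both equalities fail.
\end{proof}

\begin{rem}\label{rem:rao-zhao}
The Gauduchon cone \emph{degenerates}, that is, fills its cohomology group, exactly when there is no non-zero closed positive $(1,1)$-current. The balanced cone degenerates exactly when there is no non-zero $\del\delbar$-closed one; see \cite[Lemma 4.18, Remark 4.19]{rao-zhao}. It is asked there whether a balanced manifold can have the first property without the second. The manifold $M_{0,0}$ does, since $\Theta=\Omega_0^{1,1}$ is $\del\delbar$-closed.
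\end{rem}

\begin{rem}\label{rem:small}
If $p$ and $u$ are deleted from \eqref{eq:m}, then $\dim\fm=9$ and $n=14+k$. Lemmas \ref{lemma:cohomology} and \ref{lemma:positive} hold with the same proofs. Now $[A',\bar A']=0$, so the argument of Proposition \ref{prop:cones} shows that the manifold is balanced. The form $\Omega_0$ is still semi-taming, and it pairs negatively with the analogue of $\Phi$. So \eqref{eq:cap} fails, with $\Kc\neq\varnothing$ and $0\notin\Kt$, in every complex dimension $n\geq15$.
\end{rem}

\section{Solvmanifolds on which the cones agree}\label{sec:solv}
Let $M=\Gamma\backslash G$ be a solvmanifold with an invariant complex structure $J$, and let $\fn\supseteq[\fg,\fg]$ be the nilradical of $\fg$. Until Theorem \ref{thm:solv} is proved, we assume that
\begin{equation}\label{eq:N}
J[\fg,\fg]\;\subseteq\;\fn\;.
\end{equation}
Then $\ad_Y$ is nilpotent whenever $Y$ is the $(1,0)$- or the $(0,1)$-component of a bracket in $\fg\otimes\C$. Our aim is to replace a positive $\del\delbar$-closed $(1,1)$-current by a closed one. We do this first for invariant forms.

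\subsection{Invariant pluriclosed forms}

\begin{defi}
An invariant real $(1,1)$-form $T$ is \emph{admissible} if $T\geq0$ and $\del\delbar T=0$. It is \emph{regular} if, in addition, its kernel is a subalgebra of $\fg$. Given a subalgebra $\fk$, an invariant form is \emph{$\fk$-basic} if it is killed by $\iota_X$ and $\Lie_X$ for all $X\in\fk$.
\end{defi}

\begin{lemma}\label{lemma:kernel}
Let $T$ be admissible with kernel $\fk$, and set $\fl:=\{X\in\fk\st[X,JX]\in\fk\}$.
\begin{enumerate}
\item[(i)] $\fl$ is a $J$-invariant subalgebra, and $[\fl,\fk]\subseteq\fk$.
\item[(ii)] The action $\rho$ of $\fl$ on $\fh:=\fg/\fk$ preserves $J$ and $T$.
\item[(iii)] There is an $\fl$-basic real $1$-form $\xi$ such that $T+(\de\xi)^{1,1}$ is admissible with kernel $\fl$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $T=\im\sum_a\varphi^a\wedge\bar\varphi^a$, where $\varphi=(\varphi^1,\dots,\varphi^r)$ is a basis of the $(1,0)$-forms on $\fh$. Let $e_1,\dots,e_r$ be the dual basis of $\fh^{1,0}$.

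\smallskip
(i) The restriction of $\del\delbar T=0$ to $\fk$ is $\sum_a\left(\delbar\varphi^a\wedge\del\bar\varphi^a-\del\varphi^a\wedge\delbar\bar\varphi^a\right)=0$. Evaluating on $(Z,\bar Z,W,\bar W)$ with $Z,W\in\fk^{1,0}$ gives
\begin{equation}\label{eq:star}
\left|\varphi[Z,W]\right|^2+\left|\varphi[Z,\bar W]\right|^2+\left|\varphi[W,\bar Z]\right|^2\;=\;2\re\left\langle\varphi[Z,\bar Z],\varphi[W,\bar W]\right\rangle\;.
\end{equation}
If $X\in\fl$ and $Z=X-\im JX$, the right-hand side vanishes. Since $[Z,W]$ has type $(1,0)$ and $\bar\varphi[Z,\bar W]=-\overline{\varphi[W,\bar Z]}$, both $[Z,W]$ and $[Z,\bar W]$ lie in $\fk\otimes\C$. Hence $\fl=\{X\in\fk\st[X,\fk]\subseteq\fk\}$, which is a subalgebra by the Jacobi identity. It is $J$-invariant by its definition.

\smallskip
(ii) For $X\in\fl\otimes\C$ put $c(X):=\iota_X\del T$. We have $\iota_X\de T=\Lie_XT$, which is a form on $\fh$ by (i). So, for $Z\in\fl^{1,0}$, the forms $c(Z)=(\Lie_ZT)^{1,1}$ and $c(\bar Z)=(\Lie_{\bar Z}T)^{2,0}$ are forms on $\fh$. As $\del T$ is closed, Cartan's formulas give
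\begin{equation}\label{eq:cocycle}
\Lie_X\del T=\de c(X)\;,\qquad c([Z,\bar Z])=\Lie_Zc(\bar Z)-\Lie_{\bar Z}c(Z)\;.
\end{equation}
By integrability, $\rho(Z)$ preserves $\fh^{1,0}$. Write
$$ \rho(Z)e_a=\sum_bA_{ba}e_b\;,\qquad \rho(Z)\bar e_a=\sum_b\left(B_{ba}e_b+C_{ba}\bar e_b\right)\;. $$
Then $c(Z)(e_a,\bar e_b)=-\im(A_{ba}+C_{ab})$ and $c(\bar Z)(e_a,e_b)=\im(\bar B_{ba}-\bar B_{ab})$. It follows that
$$ \sum_a\left(\Lie_Zc(\bar Z)\right)(e_a,\bar e_a)=-\tfrac{\im}{2}\left|B-B^t\right|^2\;,\qquad \sum_a\left(\Lie_{\bar Z}c(Z)\right)(e_a,\bar e_a)=\im\left|A+C^t\right|^2\;. $$
Write $[Z,\bar Z]=Y-\bar Y$ with $Y\in\fl^{1,0}$. Then $\sum_ac([Z,\bar Z])(e_a,\bar e_a)=-\im\tr\rho(Y)$, so \eqref{eq:cocycle} yields
$$ \tr\rho(Y)\;=\;\left|A+C^t\right|^2+\tfrac12\left|B-B^t\right|^2\;. $$
By \eqref{eq:N}, $\rho(Y)$ is nilpotent. Hence $A+C^t=0$ and $B=B^t$. Thus $c=0$, and $\fl$ preserves both $T$ and $\del T$.

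Now take the trace of the $\fh^{1,0}\to\fh^{1,0}$ block of $[\rho(Z),\rho(\bar Z)]=\rho(Y)-\rho(\bar Y)$. On the left we obtain $\tr\left([A,\bar C]+B\bar B\right)=|B|^2$. On the right we obtain $0$, because $\rho(Y)$ and $\rho(\bar Y)$ are nilpotent and block triangular. So $B=0$, that is, $\rho$ commutes with $J$.

\smallskip
(iii) Let $g:=T(\cdot,J\cdot)$ and $X\in\fk\setminus\fl$. By \eqref{eq:star}, the quadratic form $Y\mapsto g([X,JX],[Y,JY])$ on $\fk$ is positive semi-definite, and it is positive at $Y=X$. Choose a basis $\{Y_j\}$ of $\fk$ and set
$$ \xi_0:=-g\Big(\,\cdot\,,\sum_j[Y_j,JY_j]\Big)\in\fh^*\;. $$
Then $\de\xi_0(X,JX)>0$ for all $X\in\fk\setminus\fl$.

For $\xi\in\fh^*$ put $\mu(\xi):=(\de\xi)^{1,1}|_\fk$. By (i), this is a $(1,1)$-form on $\fk/\fl$, and we have just seen that $\mu(\xi_0)$ is positive definite. Let $L$ be the connected group generated by $\exp(\ad\fl)$. It preserves $\fl$, $\fk$, $\fh^{1,0}$, $T$ and $\del T$. From $\del T=\im\sum_a(\del\varphi^a\wedge\bar\varphi^a-\varphi^a\wedge\del\bar\varphi^a)$ we get
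$$ \mu(\iota_eT)\;=\;-(\iota_e\del T)|_\fk\qquad\text{for }e\in\fh^{1,0}\;, $$
independently of the lift of $e$. Together with its conjugate, this formula shows that $\mu$ is $L$-equivariant. So $\mu(\ell^*\xi_0)$ is a non-degenerate $(1,1)$-form on $\fk/\fl$ for every $\ell\in L$. As $L$ is connected, it is positive definite.

By (ii), the image of $L$ in $\mathrm{GL}(\fh)$ has compact closure. Averaging $\xi_0$ over this closure gives an $L$-invariant $\xi\in\fh^*$ with $\mu(\xi)$ positive definite. This $\xi$ is $\fl$-basic. Since $\fl$ is $J$-invariant, $(\de\xi)^{1,1}$ descends to $\fg/\fl$, where it is positive definite on the kernel $\fk/\fl$ of $T$. A small positive multiple of $\xi$ therefore has the required property.
\end{proof}

\begin{lemma}\label{lemma:regular}
For every admissible $T$ there is $\gamma\in\fg^*$ such that $T+(\de\gamma)^{1,1}$ is regular, with kernel contained in $\ker T$. If $\ker T$ contains a $J$-invariant subalgebra $\fk_0$, then $\gamma$ can be chosen $\fk_0$-basic, and the new kernel contains $\fk_0$.
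\end{lemma}

\begin{proof}
Apply Lemma \ref{lemma:kernel}(iii) once. The new kernel $\fl$ is a subalgebra, and $\fk_0\subseteq\fl$ by the definition of $\fl$.
\end{proof}

The next step maximizes the volume within an Aeppli class. J. Kwong \cite{kwong} used this idea, for positive definite forms, to prove the Fino--Vezzoni conjecture on compact quotients of homogeneous spaces with compact isotropy. Here it is applied transversally, where Stokes' theorem is not available.

\begin{lemma}\label{lemma:volume}
Let $T$ be regular with kernel $\fk$. Suppose that no $\fk$-basic real $1$-form $\gamma$ satisfies $0\neq(\de\gamma)^{1,1}\geq0$. Then, for some $\fk$-basic $\gamma$, the form $\omega=T+(\de\gamma)^{1,1}$ is closed and regular with kernel $\fk$.
\end{lemma}

\begin{proof}
Let $r:=\dim_\C\fg/\fk$. By Lemma \ref{lemma:kernel}(ii), the complex of basic forms is stable under the type decomposition and under the Hodge star of $T$ on $\fg/\fk$. If $r\leq1$, then $T$ is closed for reasons of degree, so let $r\geq2$. The wedge pairing between basic forms of degrees $1$ and $2r-1$ is perfect. Hence there is a basic real $1$-form $\chi$ such that
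\begin{equation}\label{eq:chi}
\de\eta=\chi\wedge\eta\qquad\text{for every basic form $\eta$ of degree }2r-1\;.
\end{equation}

The semi-positive forms $T+(\de\gamma)^{1,1}$ with $\gamma$ basic make up a closed convex set. By hypothesis it contains no ray, so it is compact. Let $\omega$ maximize $\omega^r/T^r$ on it. Then $\omega$ is positive definite on $\fg/\fk$, and $\omega^{r-1}\wedge\de\gamma=0$ for all basic $\gamma$. Applying \eqref{eq:chi} to the forms $\omega^{r-1}\wedge\gamma$, we find $\de\omega^{r-1}=\chi\wedge\omega^{r-1}$.

Write $\del\omega=\tau+\theta\wedge\omega$ with $\tau$ a primitive $(2,1)$-form on $\fg/\fk$; if $r=2$, then $\tau=0$. We get $\chi^{1,0}=(r-1)\theta$. Apply \eqref{eq:chi} to $\delbar\omega\wedge\omega^{r-2}$. Since $\del\delbar\omega=0$,
$$ (r-2)\left(\tau\wedge\bar\tau\wedge\omega^{r-3}+\theta\wedge\bar\theta\wedge\omega^{r-1}\right)\;=\;(r-1)\,\theta\wedge\bar\theta\wedge\omega^{r-1}\;, $$
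where the left-hand side is read as $0$ if $r=2$. Thus
$$ (r-2)\,\im\,\tau\wedge\bar\tau\wedge\omega^{r-3}\;=\;\im\,\theta\wedge\bar\theta\wedge\omega^{r-1}\;. $$
The right-hand side is a positive multiple of $|\theta|^2\omega^r$. For $r\geq3$, the left-hand side is a negative multiple of $|\tau|^2\omega^r$ by the Hodge--Riemann relations. So $\theta=0$ and $\tau=0$.
\end{proof}

\begin{prop}\label{prop:non-balanced}
If $M$ is not balanced, then there is $\gamma\in\fg^*$ such that $(\de\gamma)^{1,1}$ is closed, semi-positive and non-zero.
\end{prop}

\begin{proof}
By Theorem \ref{thm:duality}(iv), averaging and Lemma \ref{lemma:regular}, there are non-zero regular forms of the shape $(\de\gamma)^{1,1}$ with $\gamma\in\fg^*$. Choose one whose kernel $\fk$ has maximal dimension. It suffices to check the hypothesis of Lemma \ref{lemma:volume}.

Suppose that $0\neq(\de\gamma)^{1,1}\geq0$ with $\gamma$ a $\fk$-basic form. By Lemma \ref{lemma:regular}, we may assume that $(\de\gamma)^{1,1}$ is regular. Its kernel contains $\fk$, so it equals $\fk$ by maximality. Thus $\Omega:=\de\gamma$ satisfies $\Omega(X,JX)>0$ for $X\notin\fk$, and is non-degenerate on $\fg/\fk$.

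Every $E\in\fg$ with $\iota_E\Omega=\gamma$ satisfies $\Lie_E\gamma=\gamma\neq0$, so $E\notin\fn$. These vectors form a coset of $\fk$, whence $\fk+\fn\neq\fg$. Pick a non-zero $\chi\in\fg^*$ vanishing on $\fk+\fn$. By \eqref{eq:N}, both $\chi$ and $\chi\circ J$ are closed, and both vanish on $\fk$. Choose $Y,Y'\in\fg$ with $\iota_Y\Omega=\chi$ and $\iota_{Y'}\Omega=\chi\circ J$. Then
$$ \iota_{[Y,Y']}\Omega=\Lie_Y(\chi\circ J)-\iota_{Y'}\de\chi=0\;, $$
so $[Y,Y']\in\fk$. This gives the contradiction
$$ 0\;=\;\gamma([Y,Y'])\;=\;\Omega(Y',Y)\;=\;\chi(JY)\;=\;\Omega(Y,JY)\;>\;0\;. $$
\end{proof}

\subsection{Arbitrary pluriclosed currents}
Averaging may change the cohomology class of a current, so the balanced case needs a further argument. Recall that connected Lie subgroups of $G$ are closed and simply-connected.

\begin{lemma}\label{lemma:liouville}
Let $K\subseteq G$ be a connected subgroup whose Lie algebra $\fk$ is $J$-invariant. Then every non-negative pluriharmonic function on $K$ is constant.
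\end{lemma}

\begin{proof}
We argue by induction on $\dim\fk$, and assume $\fk\neq0$. The subspace $\fk_1:=[\fk,\fk]+J[\fk,\fk]$ is a $J$-invariant ideal of $\fk$ contained in $\fn$. If $\fk_1=\fk$, then $\fk$ is nilpotent and has no non-zero closed $(1,0)$-form. This is impossible, since S. Salamon proved that every non-zero nilpotent Lie algebra with a complex structure has such a form \cite[Theorem 1.3]{salamon}.

So $K\to K/K_1\simeq\C^m$ is a holomorphic submersion with $m\geq1$, whose fibres are biholomorphic to $K_1$. By induction, the function descends to $\C^m$, where Liouville's theorem applies.
\end{proof}

\begin{lemma}\label{lemma:flat}
Let $\omega\neq0$ be a closed regular form with kernel $\fk$, and let $K$ be the corresponding connected subgroup. Then $G/K$, with the invariant K\"ahler structure induced by $J$ and $\omega$, is the flat space $\C^r$.
\end{lemma}

\begin{proof}
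The structure is well defined by Lemma \ref{lemma:kernel}(ii), and $\pi\colon G\to G/K$ is holomorphic. Write $\omega=\im\sum_a\varphi^a\wedge\bar\varphi^a$ and $\psi:=\varphi^1\wedge\dots\wedge\varphi^r$. In local holomorphic coordinates on $G/K$, we have $\psi=f\,\pi^*(\de w^1\wedge\dots\wedge\de w^r)$. So $\delbar\psi=\vartheta\wedge\psi$ with $\vartheta=\delbar\log f$. This equation determines the $(0,1)$-form $\vartheta$, which is therefore invariant.

For $\bar Y\in\fg^{0,1}$ we have $\Lie_{\bar Y}\psi=\vartheta(\bar Y)\,\psi$, so $\vartheta(\bar Y)=0$ if $\ad_{\bar Y}$ is nilpotent. By \eqref{eq:N}, $\vartheta$ vanishes on all brackets, that is, $\de\vartheta=0$. Hence $\del\delbar\log|f|^2=0$, and $G/K$ is Ricci-flat. A Ricci-flat homogeneous Riemannian manifold is flat \cite{alekseevskii-kimelfeld}. Finally, $G/K$ is complete and simply-connected.
\end{proof}

\begin{prop}\label{prop:balanced}
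Suppose that $M$ is balanced, and let $T\neq0$ be a positive $\del\delbar$-closed $(1,1)$-current on $M$. Then there is a smooth closed $(1,1)$-form $S\geq0$, $S\neq0$, such that $\int_MT\wedge\Phi=\int_MS\wedge\Phi$ for every closed $(n-1,n-1)$-form $\Phi$.
\end{prop}

\begin{proof}
Apply Lemmas \ref{lemma:regular} and \ref{lemma:volume} to $\hat T$; the hypothesis of the latter holds by Theorem \ref{thm:duality}(iv). We get a closed regular form with kernel $\fk\subseteq\ker\hat T$, so that $\iota_XT=0$ for $X\in\fk$. Lemma \ref{lemma:flat} gives a holomorphic submersion $\pi\colon G\to G/K=\C^r$, and $G$ acts on $\C^r$ by holomorphic isometries.

We first show that $T$ comes from $\C^r$. Lift $T$ to $G$, and average its left translates against a non-negative test function on $G$. The result is a smooth, semi-positive, $\del\delbar$-closed form
$$ T'=\im\sum_{a,b}T'_{a\bar b}\,\pi^*(\de w^a\wedge\de\bar w^b)\;. $$
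Contracting $\del\delbar T'=0$ with two vectors tangent to a fibre of $\pi$ shows that the $T'_{a\bar b}$ are pluriharmonic along the fibres. For $y\in\C^r$, the non-negative function $\sum T'_{a\bar b}\,y_a\bar y_b$ is then constant on each fibre by Lemma \ref{lemma:liouville}. So $T'$ is a pull-back. Letting the test function tend to the Dirac mass, we get $\Lie_XT=0$ for $X\in\fk$. As the fibres are connected, $T=\pi^*T_0$ for a positive, $\del\delbar$-closed, $\Gamma$-invariant current $T_0$ on $\C^r$.

Some compact subset of $\C^r$ meets every $\Gamma$-orbit, so the mass of $T_0$ on unit balls is uniformly bounded. We may therefore apply the heat semigroup of $\Delta=\sum_c\del_c\del_{\bar c}$ to its coefficients. For $s>0$, the form
$$ T_s:=e^{s\Delta}T_0=\im\sum_{a,b}T_{a\bar b}\,\de w^a\wedge\de\bar w^b $$
is smooth, semi-positive, $\del\delbar$-closed and $\Gamma$-invariant. Contracting the equation $\del\delbar T_s=0$ with the metric gives
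$$ \Delta T_{a\bar b}=\sum_c\left(\del_a\del_{\bar c}T_{c\bar b}+\del_{\bar b}\del_cT_{a\bar c}-\del_a\del_{\bar b}T_{c\bar c}\right)\;. $$
In other words,
$$ \frac{\de}{\de s}T_s=\delbar\eta_s+\del\bar\eta_s\;,\qquad \eta_s:=-\im\sum_{a,c}\left(\del_cT_{a\bar c}-\tfrac12\del_aT_{c\bar c}\right)\de w^a\;. $$
The formula for $\eta_s$ commutes with holomorphic isometries, so $\pi^*\eta_s$ descends to $M$. Hence $\int_M\pi^*T_s\wedge\Phi$ does not depend on $s$. Letting $s\to0$ shows that it equals $\int_MT\wedge\Phi$.

The form $T_1$ is bounded. So, as $s\to\infty$, the forms $T_s$ stay bounded and their first derivatives are $O(s^{-1/2})$. A subsequence converges locally uniformly to a $\Gamma$-invariant form $T_\infty\geq0$ with constant coefficients. Then $S:=\pi^*T_\infty$ is closed, descends to $M$, and has the required integrals. Taking $\Phi>0$ shows that $S\neq0$.
\end{proof}

We can now compare the cones.

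\begin{thm}\label{thm:solv}
Let $M=\Gamma\backslash G$ be a solvmanifold with an invariant complex structure $J$, and suppose that $J[\fg,\fg]$ lies in the nilradical of $\fg$. Then \eqref{eq:cap} holds. If $J$ is \Cf\ at the $(2n-2)$-th stage, then \eqref{eq:sum} holds too.
\end{thm}

\begin{proof}
The inclusion $\supseteq$ in \eqref{eq:cap} is clear. Let $\Phi$ be a closed real $(n-1,n-1)$-form with $[\Phi]\in\Kt$. Then $\int_MS\wedge\Phi>0$ for every non-zero closed $(1,1)$-form $S\geq0$.

Since $\int_M(\de\gamma)^{1,1}\wedge\Phi=0$ for every $\gamma$, Proposition \ref{prop:non-balanced} shows that $M$ is balanced. If $\Omega$ is semi-taming, then $\Omega^{1,1}$ is $\del\delbar$-closed, and Proposition \ref{prop:balanced} gives $[\Omega]\cdot[\Phi]=\int_MS\wedge\Phi>0$. So $[\Phi]\in\Kc$ by Theorem \ref{thm:duality}(iii). The last assertion follows from Remark \ref{rem:sum}.
\end{proof}

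The theorem covers all nilmanifolds and, more generally, all solvmanifolds whose nilradical is $J$-invariant. By Theorem \ref{thm:example}, condition \eqref{eq:N} cannot be omitted.

\begin{cor}\label{cor:popovici}
Let $M$ be a solvmanifold with an invariant complex structure that satisfies the $\del\delbar$-Lemma. Then, for every Gauduchon metric $\omega_0$, the Aeppli class of $\omega_0^{n-1}$ contains the $(n-1)$-th power of a balanced metric. In particular, $M$ is balanced.
\end{cor}

\begin{proof}
Let $\chi\in\fg^*$ be closed. Then $\de\chi^{1,0}$ is an exact $(1,1)$-form, so it equals $\del\delbar f$ for some function $f$. Averaging gives $\de\chi^{1,0}=0$. Thus the space of closed invariant $1$-forms is $J$-invariant, and so is its annihilator $[\fg,\fg]$. Hence \eqref{eq:N} holds.

By the $\del\delbar$-Lemma, the Aeppli class of $\omega_0^{n-1}$ contains a closed real $(n-1,n-1)$-form $\Phi$. For each non-zero closed positive $(1,1)$-current $T$, we have $[T]\cdot[\Phi]=\int_MT\wedge\omega_0^{n-1}>0$. So $[\Phi]\in\Kc$ by Theorem \ref{thm:duality}(ii) and Theorem \ref{thm:solv}. This means that $\Phi-\omega^{n-1}$ is $\de$-exact, hence zero in Aeppli cohomology, for some balanced metric $\omega$. The last assertion follows because every compact complex manifold has a Gauduchon metric \cite{gauduchon}.
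\end{proof}

\end{document}
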